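\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bM}{\mathbb M}
\newcommand{\sd}{\mathsf d}
\newcommand{\sg}{\mathsf g}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\re}{Re}

\title[Strong shocks in thermal non-equilibrium]{Nonlinear stability of strong shock waves for gas dynamics in thermal non-equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

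\begin{document}

\begin{abstract}
We prove the nonlinear stability of strong shock waves for the one-dimensional equations of a gas in thermal non-equilibrium. Such a wave consists of a discontinuity followed by a relaxation zone. The system has no viscosity, it has three conservation laws, and its entropy mode is undamped, so that the Shizuta-Kawashima condition fails. For the classical diatomic gas with constant specific heats and relaxation time, we show that every shock with Mach number at least $2$ is asymptotically stable under small $H^2$ perturbations. No zero-mass, integrability or spectral assumption is made. For a general gas with finitely many internal modes, and any Mach number above $1$, the same conclusion holds under a spectral condition that is necessary apart from neutral cases. The proof builds on the observation of Guo, Li, Wu and Xu that a shock crosses the entropy characteristics transversally. We apply it to sound waves as well, and reduce the whole problem to one estimate for the speed of the front.
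\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In Lagrangian coordinates, the motion of a gas with relaxing internal degrees of freedom is governed by
\begin{equation}\label{sys}
v_t-u_x=0,\qquad u_t+p_x=0,\qquad E_t+(pu)_x=0,\qquad z_t=r .
\end{equation}
Here $v$ is the specific volume, $u$ is the velocity, $E=e+u^2/2$ is the total energy, and $z\in\R^d$ collects the internal variables. The internal energy $e$ is a smooth function of $v$, the entropy $s$, and $z$. We set $p=-e_v$, $\theta=e_s$, $a=e_z$, and assume that
\begin{equation}\label{thermo}
\theta>0,\qquad \nabla^2_{(v,z)}e>0,\qquad e_{vz}\ne0,\qquad r=-\Lambda a,
\end{equation}
where $\Lambda(v,s,z)$ is a smooth, symmetric, positive definite matrix. The frozen and equilibrium sound speeds $c>c_e>0$ are given by $c^2=e_{vv}$ and $c_e^2=e_{vv}-e_{vz}e_{zz}^{-1}e_{zv}$.

The main example is an ideal gas with vibrational modes \cite{VK,Zeng}:
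\[
pv=R\theta,\qquad e=c_v\theta+\sum_jz_j,\qquad r_j=\frac{\omega_j(\theta)-z_j}{\tau_j(v,\theta)},\qquad \omega_j'>0,\quad \tau_j>0 .
\]
It satisfies \eqref{thermo} with $s=c_v\log\theta+R\log v+\sum_j\int^{z_j}dz/\omega_j^{-1}(z)$. A diatomic gas with constant specific heats and constant relaxation time $\tau$ corresponds to
\begin{equation}\label{dia}
e=\tfrac52pv+z,\qquad r=(pv-z)/\tau .
\end{equation}
Its frozen and equilibrium adiabatic exponents are $7/5$ and $9/7$.

Smooth solutions of \eqref{sys} satisfy $\theta s_t=a\cdot\Lambda a$. Any gas at rest with constant pressure and $a=0$ is a steady solution, whatever its entropy distribution. The Shizuta-Kawashima condition \cite{SK} therefore fails.

Shock waves of \eqref{sys} are of two kinds \cite{Lighthill,VK}. A wave slower than the frozen sound speed ahead of it has a smooth profile. For \eqref{dia} this requires an equilibrium Mach number below $\sqrt{49/45}\approx1.04$. A faster wave is \emph{partly dispersed}: it begins with a discontinuity, behind which the gas relaxes to equilibrium. This paper concerns the second kind.

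For relaxation systems that satisfy the Shizuta-Kawashima condition, the stability of smooth profiles was studied by Liu \cite{Liu87} and Mascia-Zumbrun \cite{MZ}. The first result for profiles with a subshock is due to Yang-Zumbrun \cite{YZ}. They treated the Saint-Venant equations with $L^1\cap H^2$ perturbations under a spectral condition, later verified in \cite{SYZ}. Their method requires a scalar equilibrium equation. They left open the case of several conservation laws, where undamped long waves leave the shock. We refer also to \cite{FR} for piecewise constant shocks with exponentially stable end states, and to \cite{Barlin} for damping estimates.

For \eqref{sys} itself, Zeng \cite{Zeng} analyzed solutions near a constant state. Luo-Wang \cite{LW} proved the stability of weak smooth profiles, and Luo-Zhong \cite{LZ} proved the linearized stability of rarefaction waves. The stability of nonlinear waves under such degenerate dissipation is discussed by Liu \cite{LiuBook}. Recently, Guo-Li-Wu-Xu \cite{GLWX} proved the stability of a weak viscous shock combined with a rarefaction wave for the Navier-Stokes equations without heat conduction, which are a Chapman-Enskog approximation of \eqref{sys}. We know of no earlier nonlinear stability result for a partly dispersed shock of \eqref{sys}.

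\subsection{Partly dispersed shock waves}
We write \eqref{sys} as $U_t+f(U)_x=g(U)$ with $U=(v,u,E,z)$. The matrix $df$ is diagonalizable, with eigenvalues $-c,0,c$. The covector $\ell(U)=du+dp/c$ is a left eigenvector for $c$.

A partly dispersed shock is a traveling wave $\bar U(\xi)$, $\xi=x-\sigma t$, with the following properties. For $\xi>0$ it equals an equilibrium $U_+$. For $\xi\le0$ it is smooth, and it converges exponentially to an equilibrium $U_-$ as $\xi\to-\infty$. It satisfies the Rankine-Hugoniot conditions at $\xi=0$, and
\begin{equation}\label{lax}
c(U_+)<\sigma<c(\bar U(\xi))\quad(\xi\le0),\qquad \sigma<c_e(U_-).
\end{equation}
Its Mach number is $M=\sigma/c(U_+)$. For $\xi\le 0$ we put
\[
\bA=df(\bar U)-\sigma I,\qquad \bG=dg(\bar U),\qquad J=\bar U(0)-U_+ .
\]
For $\re\lambda>0$, the adjoint equation for a row vector $Z$,
\begin{equation}\label{adj}
Z'\bA+Z\bG=\lambda Z,\qquad \xi\le0,
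\end{equation}
has a one-dimensional space of solutions that decay at $-\infty$. This space extends continuously to $\re\lambda=0$; see Lemma \ref{lem:Z}. If $Z$ spans it, Erpenbeck's stability function \cite{Erp,JLW} is
\[
\Delta(\lambda)=Z(0,\lambda)J-\int_{-\infty}^0Z(\xi,\lambda)\bar U'(\xi)\,d\xi .
\]
We call the wave \emph{spectrally stable} if
\begin{equation}\label{D}
\Delta(\lambda)\neq0\quad\text{for }\re\lambda\ge0,\qquad\text{and}\qquad \ell(\bar U(0))J\ne0 .
\end{equation}
The last requirement is Majda's condition \cite{Majda} for the leading discontinuity.

\subsection{The main results}
For initial values $U_0$ with a jump at $x=0$, let
\[
E_0=\|U_0-\bar U\|_{H^2(\R\setminus\{0\})}^2 .
\]
We call $U_0$ \emph{compatible} if the Rankine-Hugoniot conditions and their first time derivative hold at $t=0$. This is the case, for instance, if $U_0=\bar U$ near $x=0$.

\begin{theorem}\label{thm:main}
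Assume \eqref{thermo}, and let $\bar U$ be a spectrally stable partly dispersed shock. There are $\eps_0,C>0$ with the following property. For compatible data with $E_0\le\eps_0^2$, system \eqref{sys} has a unique global piecewise $H^2$ solution with a single Lax shock, located at $x=\sigma t+X(t)$ with $X(0)=0$. The function $\widetilde U(t,\xi)=U(t,\xi+\sigma t+X(t))$ satisfies:
\begin{enumerate}
\item[(i)] \textup{(Uniform stability.)} $\sup_{t\ge0}\|\widetilde U(t)-\bar U\|^2_{H^2(\R\setminus\{0\})}\le CE_0$.
\item[(ii)] \textup{(Pressure, velocity and affinity.)} $(p,u,a)(\widetilde U(t))-(p,u,a)(\bar U)\to0$ uniformly in $\xi\ne0$ as $t\to\infty$.
\item[(iii)] \textup{(Relaxation zone.)} $\widetilde U(t)\to\bar U$ uniformly on $[-L,0)$ for every $L>0$.
\item[(iv)] \textup{(Front.)} $\int_0^\infty(|\dot X|^2+|\ddot X|^2)\,dt\le CE_0$. In particular, $\dot X\to0$ and $X=o(\sqrt t)$.
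\end{enumerate}
Conversely, if $\Delta$ has a zero with positive real part, then \textup{(i)} cannot hold for all small compatible data.
\end{theorem}

\begin{theorem}\label{thm:dia}
For the diatomic gas \eqref{dia}, every equilibrium $U_+$ and every $M\ge2$ determine a partly dispersed shock, and this shock is spectrally stable. Hence \textup{(i)--(iv)} hold for it.
\end{theorem}

\begin{remark}
The entropy does not converge uniformly in general. By \eqref{Veq} and Proposition \ref{prop}, the entropy perturbation of a particle $x\ll0$ changes by at most $C(E_0+e^{\vartheta x}E_0^{1/2})$ over all time, for some $\vartheta>0$. A small entropy bump far behind the front therefore persists.
\end{remark}

\begin{remark}
Theorem \ref{thm:dia} has no upper bound on $M$. Its lower bound comes from the explicit estimates of Section \ref{sec:dia}. We do not verify \eqref{D} for $1<M<2$ or for other gases, and there Theorem \ref{thm:main} remains a criterion.
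\end{remark}

\subsection{Main difficulties and key ideas of the proof}\mbox{}

\noindent\textbf{(i) The undamped entropy.} The key idea of \cite{GLWX} is that a particle spends only a bounded weighted time in the shock layer. This gives weighted space-time bounds for the entropy without any damping. We use it to bound the entropy perturbation in $L^2_xL^\infty_t$. Sound waves also cross the particle paths, and a momentum identity bounds them in $L^\infty_xL^2_t$. The product of the two is then square integrable in space-time, although neither factor is.

\noindent\textbf{(ii) Large amplitude.} The $a$-contraction estimate of \cite{GLWX} needs a weak shock. We replace it by two steps. First, all norms of the perturbation are bounded by the data and $\|\dot X\|_{L^2}$. This step uses weights in the manner of Goodman \cite{Goodman}, and compensating terms as in \cite{SK,YZ}. Second, $\dot X$ is recovered from \eqref{adj} by the Laplace transform.

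\noindent\textbf{(iii) Outgoing waves.} The quadratic terms far behind the shock are not integrable in time, so linear theory can be applied only on a bounded interval. We must then show that waves which have left this interval do not return. We do so with a nonlinear energy that measures only the incoming sound wave. Its source is a negative square plus a null form, up to small errors.

Section 2 contains the preliminaries. Section 3 states the a priori estimate and deduces Theorem \ref{thm:main}. Sections 4 and 5 prove that estimate, and Section 6 proves Theorem \ref{thm:dia}.

\noindent$\bullet$ \textbf{Notation.} Positive constants $C$, $c_0$ depend only on the gas and the profile, unless another dependence is indicated. We fix $\vartheta>0$ such that $\bar U-U_-$ and its derivatives are $O(e^{\vartheta\xi})$. A subscript $-$ denotes the value at $U_-$, and $c_*=c_e(U_-)$. The symbol $\iint$ denotes integration over $[0,T]$ and space.

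\section{Preliminaries}

\subsection{The system near an equilibrium}
Since $(-p,a)$ is the gradient of $e$ in $(v,z)$, we may use $Y=(p-p_-,u-u_-,a)$ and $s$ as coordinates near $U_-$. Then \eqref{sys} becomes
\begin{equation}\label{sym}
A_0(U)Y_t+A_1Y_x+BY=N(U),\qquad s_t=N_0(U),
\end{equation}
where $N_0=a\cdot\Lambda a/\theta$ and $N=(v_sN_0,\,0,\,(\Lambda_--\Lambda)a-z_sN_0)$. The matrix $A_0$ is symmetric and positive definite, being built from the inverse of $\nabla^2_{(v,z)}e$. We have
\[
A_0(U_-)=\begin{pmatrix}c_*^{-2}&0&-b^T\\0&1&0\\-b&0&Q\end{pmatrix},\qquad
A_1=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&0\\0&0&0\\0&0&\Lambda_-\end{pmatrix}.
\]
By \eqref{thermo}, $b=v_a\neq0$ and $Q-c_*^2bb^T>0$. We put $\mu_*=b\cdot\Lambda_-^{-1}b>0$. The same form holds near $U_+$.

We write $(\pi,\psi,\alpha)$ for the components of a perturbation of $Y$, and $\zeta$ for a perturbation of $s$. In the inner product defined by $\mathrm{diag}(A_0(U_-),1)$, the matrix $\bA_-$ is symmetric, and $\bG_-$ is symmetric and nonpositive. The eigenvector of speed $c$ satisfies $Q\alpha=b\pi\ne0$. Hence the corresponding diagonal entry of $\bG_-$ is negative, and we call it $-g_*$.

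The incoming equilibrium wave is measured by the covector $\ell_e=\psi+\pi/c_*-c_*b\cdot\alpha$. It satisfies
\begin{equation}\label{le}
\ell_e\bA_-=(c_*-\sigma)(\psi+\pi/c_*)+\sigma c_*\,b\cdot\alpha .
\end{equation}

\subsection{The adjoint solution}
The next lemma uses standard Evans function arguments; compare \cite{JLW,Zum}.

\begin{lemma}\label{lem:Z}
\textup{(a)} For $\re\lambda>0$, the solutions of \eqref{adj} that decay at $-\infty$ form a line. Near each point of $\{\re\lambda\ge0\}$, this line is spanned by a solution $Z$ that is holomorphic in $\re\lambda>0$, continuous up to $\re\lambda=0$, and has $Z(0,\lambda)\ne0$.

\textup{(b)} Under \eqref{D}, the function $\cZ=Z/\Delta$ is bounded on $\{\xi\le0,\ \re\lambda\ge0\}$. For $\re\lambda=0$,
\begin{equation}\label{Zdec}
\cZ=\cZ_0\ell_e+\cZ_1,\qquad |\cZ_0|+\|\cZ_1(\cdot,\lambda)\|_{L^2(\R_-)}\le C ,
\end{equation}
where $\cZ_0$ is scalar.
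\end{lemma}

\begin{proof}
Write \eqref{adj} as $Z'=Z\bM$ with $\bM=(\lambda-\bG)\bA^{-1}$.

\emph{The limiting matrix.} By \eqref{sym}, $\bM_-$ has the entropy eigenvalue $-\lambda/\sigma$. Its other eigenvalues $\nu$ have left eigenvectors $k^TA_0$, where
\begin{equation}\label{disp}
(\varkappa A_0-\nu A_1+B)k=0,\qquad \varkappa=\lambda+\sigma\nu,\qquad k=(\pi,\psi,\alpha)\neq0 .
\end{equation}
Suppose that $\re\nu=0$ and $\re\lambda\ge0$. Multiplying \eqref{disp} by $\bar k$ gives $\alpha=0$, so the last row reads $\varkappa b\pi=0$. If $\varkappa\ne0$, then $\pi=\psi=0$, which is impossible. If $\varkappa=0$, the first two rows give $\nu=0$, and so $\lambda=0$.

For large real $\lambda$ exactly one eigenvalue has positive real part, by \eqref{lax}. The same is therefore true for all $\lambda\ne0$ with $\re\lambda\ge0$. We denote this simple eigenvalue by $\nu(\lambda)$ and its left eigenvector by $Z_-(\lambda)$.

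Near $\lambda=0$, eliminating $\alpha$ from \eqref{disp} gives $\nu^2=\varkappa^2\big(c_*^{-2}-\varkappa\, b\cdot(\Lambda_-+\varkappa Q)^{-1}b\big)$. Thus $\nu$ and $Z_-$ extend holomorphically to $\lambda=0$, with
\begin{equation}\label{low}
\nu=\frac{\lambda}{c_*-\sigma}-\frac{\mu_*c_*^4\lambda^2}{2(c_*-\sigma)^3}+O(\lambda^3),\qquad Z_-=\ell_e+O(\lambda).
\end{equation}

\emph{Bounded frequencies.} For $\re\lambda\ge0$, no eigenvalue of $\bM_--\nu$ has positive real part. Its exponential grows at most polynomially, locally uniformly in $\lambda$. Since $\bM-\bM_-=O(e^{\vartheta\xi})$, the Volterra equation
\[
\widetilde Z(\xi)=Z_-+\int_{-\infty}^\xi\widetilde Z(y)\,(\bM(y)-\bM_-)\,e^{(\bM_--\nu)(\xi-y)}\,dy
\]
can be solved by iteration. It gives
\begin{equation}\label{Zasy}
Z=e^{\nu\xi}\widetilde Z=e^{\nu\xi}\big(Z_-+O(e^{\vartheta\xi})\big).
\end{equation}
For $\re\lambda>0$ the matrix $\bM_-$ is hyperbolic with one unstable direction, so (a) follows.

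The quotient $\cZ$ does not depend on the normalization of $Z$. By \eqref{D} and compactness, it is bounded for bounded $\lambda$. For small imaginary $\lambda$, \eqref{low} gives $\re\nu\ge c_0|\lambda|^2$, so that $\|\lambda e^{\nu\xi}\|_{L^2(\R_-)}\le C$. This yields \eqref{Zdec} with $\cZ_0=e^{\nu\xi}/\Delta$. On the rest of a bounded part of the imaginary axis, $\re\nu\ge c_0$ and we take $\cZ_0=0$.

\emph{Large frequencies.} Diagonalize $\bA(\xi)$ in a smooth basis that is orthonormal at $-\infty$ for the inner product above. A further change of basis $I+O(|\lambda|^{-1})$ removes the zeroth-order terms that couple the three distinct speeds. The system is then block diagonal up to $O(|\lambda|^{-1})$.

Let $Z_{\rm in}$ be the component of speed $c-\sigma$ and $Z_{\rm out}$ the remaining components. The coefficient of $Z_{\rm in}$ has real part at least $2c_0-Ce^{\vartheta\xi}$, because $g_*>0$. The other blocks have Hermitian part at most $Ce^{\vartheta\xi}$. Hence $\rho=|Z_{\rm out}|/|Z_{\rm in}|$ satisfies
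\[
\rho'\le(-2c_0+Ce^{\vartheta\xi})\rho+C|\lambda|^{-1}(1+\rho^2).
\]
By \eqref{Zasy}, $\rho(-\infty)=O(|\lambda|^{-1})$. It follows that $\rho=O(|\lambda|^{-1})$ on $\R_-$, and then that $|Z(\xi)|\le Ce^{c_0\xi}|Z(0)|$.

Finally, $(\bA\bar U')'=\bG\bar U'$ implies $\lambda\int Z\bar U'=(Z\bA\bar U')(0)$. Since $Z(0)$ is parallel to $\ell(\bar U(0))$ up to $O(|\lambda|^{-1})$, Majda's condition gives $|\Delta|\ge c_0|Z(0)|$. This proves (b), with $\cZ_0=0$ for large $|\lambda|$.
\end{proof}

\section{Proof of the main results}

\subsection{The front and the perturbation}
We use the classical local theory for shock fronts \cite{Majda,LiYu,Met} in the following form; see also \cite{YZ}. Under \eqref{lax} and Majda's condition, small compatible $H^2$ data give a unique local solution. It is continuous in time with values in $H^2$ on each side of the front, and its one-sided traces belong to $H^2(0,T)$. It continues as long as its $H^2$ norm stays small. The differential identities below are justified in this class by mollification.

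From now on $\xi=x-\sigma t-X(t)$. We write $\partial_t$ for the time derivative at fixed $\xi$, and $D=\partial_t-(\sigma+\dot X)\partial_\xi$ for the time derivative at fixed $x$. For $\xi<0$, let
\[
W=\widetilde U-\bar U,\qquad \cW=(W,W_\xi,W_{\xi\xi}).
\]
Let $W^+(t)$ and $\cW^+(t)$ be the traces of the same quantities at $\xi=0+$. The front is supersonic relative to the gas ahead, so the flow there does not depend on the front.

\begin{lemma}\label{lem:up}
If $E_0$ is small, there is a global solution $U^+$ on the whole line with $U^+(0,x)=U_0(x)$ for $x>0$ and $\|U^+(t)-U_+\|_{H^2}^2\le CE_0$. Its components $(p,u,a)$ converge uniformly to those of $U_+$. Along every front with $\sup|\dot X|$ small, $\int|\cW^+|^2dt\le CE_0$.
\end{lemma}

This lemma is proved in Section 4. Behind the front we have
\begin{equation}\label{Weq}
W_t+\big(df(U)-\sigma-\dot X\big)W_\xi=g(U)-g(\bar U)-\big(df(U)-df(\bar U)\big)\bar U'+\dot X\bar U' .
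\end{equation}
Because $\bA(0)$ is invertible, the Rankine-Hugoniot conditions determine $W(t,0)$ as a smooth function of $(\dot X,W^+)$. Its derivative in $\dot X$ is $\bA(0)^{-1}J$. By Majda's condition, $W(t,0)$ and $\dot X$ are then smooth functions of $\ell(\bar U(0))W(t,0)$ and $W^+$. We differentiate this relation twice in $t$, and convert time derivatives into space derivatives by \eqref{Weq}. For small solutions we obtain, at $\xi=0$,
\begin{equation}\label{bc}
\begin{aligned}
|W|&\le C(|\dot X|+|W^+|),\\
|\dot X|+|\ddot X|&\le C(|W|+|W_\xi|+|W^+|+|W^+_\xi|),\\
|W_{\xi\xi}|&\le C(|\ell(U)W_{\xi\xi}|+|W|+|W_\xi|+|\cW^+|).
\end{aligned}
\end{equation}

\subsection{A priori estimates}
Fix a large $L_0$ and a smooth cutoff $\chi_0(\xi)$, equal to $1$ for $\xi\le-L_0$ and to $0$ for $\xi\ge1-L_0$. On the whole line, define
\[
V=(\pi,\psi,\alpha)=\chi_0\,(Y-\bar Y),\qquad \zeta=\chi_0\,(s-\bar s),\qquad \sd=|\alpha|+|V_x|+|V_{xx}| .
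\]
The entropy is measured by its maximum along each particle path:
\[
\zeta^*(x)=\sup_{t\le T}\big(|\zeta|+|\zeta_x|+|\zeta_{xx}|\big)(t,x).
\]
With $\Xi(t)=|\cW(t,0)|+|\cW^+(t)|$, we set
\begin{align*}
\cE_f(T)&=\sup_{t\le T}\|V\|_{H^2}^2+\iint\sd^2+\|\zeta^*\|_{L^2}^2+\sup_x\int_0^T|V(t,x)|^2dt,\\
\cE(T)&=\cE_f(T)+\sup_{t\le T}\|W\|_{H^2(\R_-)}^2+\sup_{y\le0}\int_0^T\!\!\int_{y-1}^y|\cW|^2d\xi\, dt+\int_0^T\Xi^2dt .
\end{align*}

\begin{proposition}\label{prop}
Under \eqref{D}, there are $\eps,C>0$, independent of $T$, such that $E_0+\cE(T)\le\eps^2$ implies $\cE(T)\le CE_0$.
\end{proposition}

\subsection{Global existence and nonlinear stability}
The function $\cE(T)$ is continuous, and $\cE(0)\le CE_0$. Proposition \ref{prop} and the local theory therefore give a global solution with $\cE(\infty)\le CE_0$. Together with Lemma \ref{lem:up} and \eqref{bc}, this proves (i) and (iv).

The function $\|W(t)\|^2_{L^2(-L,0)}$ is integrable and Lipschitz, so it tends to zero. Since $W_\xi$ is bounded, (iii) follows.

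Next, $\|V_x\|_{L^2}^2$ is integrable in time. So is its derivative $-2\int V_{xx}\cdot DV\,dx$, by \eqref{DV} below. Hence $\|V\|_{L^\infty}^2\le C\|V\|_{L^2}\|V_x\|_{L^2}\to0$. With (iii) and Lemma \ref{lem:up}, this gives (ii).

For the converse, we write the equations as
\begin{equation}\label{lin}
W_t+(\bA W)_\xi-\bG W=\dot X\bar U'+\mathcal Q,\qquad \bA(0)W(t,0)=\dot XJ+\mathsf h,
\end{equation}
where
\[
|\mathcal Q|\le C(|W|+|\dot X|)(|W|+|W_\xi|),\qquad |\mathsf h|\le C\big(|W(t,0)|^2+|\dot X|^2+|W^+|\big).
\]
Suppose that $\Delta(\lambda)=0$ and $\re\lambda>0$. Take $U_0=\bar U+\delta W_*$, where $W_*\in C_c^\infty(-\infty,0)$ and $\int ZW_*\ne0$. Then $W^+=0$, and $\mathsf m(t)=\int ZW\,d\xi$ satisfies
\[
\dot{\mathsf m}=\lambda \mathsf m+O(\|W\|_{H^1}^2).
\]
If (i) held, $\mathsf m$ would be bounded. Integrating from $t=\infty$ would give $|\mathsf m(0)|\le C\delta^2$, which is false for small $\delta$. This proves Theorem \ref{thm:main}, given Lemma \ref{lem:up} and Proposition \ref{prop}.

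\section{Estimates behind the relaxation zone}
In Sections 4 and 5 we assume that $E_0+\cE(T)\le\eps^2$ with $\eps$ small. By Sobolev's inequality and \eqref{bc},
\[
|W|+|W_\xi|+|\dot X|+|\ddot X|\le C\eps,\qquad |\dot X|+|\ddot X|\le C\Xi .
\]
We put
\[
\varrho=e^{\vartheta\xi/2}(|\cW|+\Xi)\mathbf 1_{\xi<0},\qquad \cK=\iint\varrho^2\le C\cE .
\]

\subsection{Energy and momentum identities}
Let $U^\flat$ be the state with coordinates $(Y,s)=(V,s_-+\zeta)$. Subtracting the profile equations from \eqref{sym} gives
\begin{equation}\label{Veq}
A_0(U)DV+A_1V_x+BV=N(U^\flat)+R,\qquad D\zeta=N_0(U^\flat)+R_0 .
\end{equation}
Here $R$ and $R_0$ are smooth functions of $(\xi,W,\dot X)$ that vanish at $(W,\dot X)=0$. They are $O(e^{\vartheta\xi})$, together with their derivatives, and they vanish for $\xi\ge1-L_0$. Thus $R$, $R_0$, their first two $x$-derivatives, and $DR$ are all $O(e^{\vartheta\xi/2}\varrho)$. Moreover,
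\begin{equation}\label{DV}
|R|\le Ce^{\vartheta\xi}(|W|+|\dot X|),\qquad |DV|\le C(|V_x|+|\alpha|+|R|),\qquad |DV_x|\le C(\sd+\varrho).
\end{equation}
Freezing the coefficients at $U_-$, we also have
\begin{equation}\label{frozen}
\begin{gathered}
c_*^{-2}D\pi-b\cdot D\alpha+\psi_x=\mathfrak e_1,\qquad D\psi+\pi_x=\mathfrak e_2,\\
-bD\pi+QD\alpha+\Lambda_-\alpha=\mathfrak e_3,
\end{gathered}
\end{equation}
with $|\mathfrak e|+|\mathfrak e_x|\le C(\eps\sd+\varrho)$.

We denote by $\cR$ any function satisfying
\[
|\cR|\le C\big(\eps\sd^2+\varrho^2+|\zeta||\pi|\sd+|W_{\xi\xi}|(|V_x|+|\alpha|)\sd\big).
\]
The third term is where the transversality of sound and entropy is used:
\[
\iint\zeta^2\pi^2\le\|\zeta^*\|_{L^2}^2\,\sup_x\int_0^T\pi^2dt\le\cE^2 .
\]
For the last term we use $\|(V_x,\alpha)\|_{L^\infty}\le C\|\sd\|_{L^2}$. It follows that
\begin{equation}\label{rem}
\iint|\cR|\le C(\eps\cE+\cK),\qquad \iint_{\xi<-L}|\cR|\le C(\eps+e^{-\vartheta L})\cE .
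\end{equation}

Regard $v$ and $e$ as functions of $(p,a,s)$. At the state $U^\flat$, define
\[
\eta=\tfrac12\psi^2+(e+p_-v)-(e+p_-v)(p_-,0,s),\qquad \phi=v-v(p_-,0,s).
\]
Define also $\Gamma(\pi)=\int_0^\pi\big(v_--v(p_-+y,0,s_-)\big)dy$. Taylor's formula gives
\begin{equation}\label{taylor}
\begin{gathered}
\eta=\tfrac12\psi^2+\tfrac12c_*^2\phi^2+\tfrac12\alpha\cdot(Q-c_*^2bb^T)\alpha+O(\eps|V|^2),\\
\phi=-\Gamma'(\pi)+b\cdot\alpha+O(|\zeta\pi|+\eps|\alpha|),\qquad \Gamma=\frac{\pi^2}{2c_*^2}+O(|\pi|^3).
\end{gathered}
\end{equation}
In particular, $\eta$ is comparable to $|V|^2$.

\begin{lemma}\label{lem:id}
For $\partial\in\{\partial_x,\partial_x^2,D\}$,
\begin{align}
D\eta+(\pi\psi)_x&=-\alpha\cdot\Lambda_-\alpha+\cR,\label{id0}\\
D(-\phi\psi)+\big(\tfrac12\psi^2+\Gamma(\pi)\big)_x&=(b\cdot\alpha)\pi_x+\cR,\label{idM}\\
\tfrac12D\big(\partial V\cdot A_0\partial V\big)+\tfrac12\big(\partial V\cdot A_1\partial V\big)_x&=-\partial\alpha\cdot\Lambda_-\partial\alpha+\cR.\label{id1}
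\end{align}
\end{lemma}

\begin{proof}
We may replace $A_0(U)$ by $A_0(U^\flat)$ in \eqref{Veq} at a cost $O(e^{\vartheta\xi/2}\varrho)$. Thus $U^\flat$ solves \eqref{sys} up to errors of that size. The gradients of $\eta$ and $\phi\psi$ are $O(|V|)$, so these errors contribute $O(\varrho^2)$.

For an exact solution,
\[
D\eta+(\pi\psi)_x=-\theta(p_-,0,s)Ds,\qquad D\phi=\psi_x+O(|\alpha|^2),\qquad D\psi=-\pi_x .
\]
With \eqref{taylor}, these identities give \eqref{id0} and \eqref{idM}.

For \eqref{id1}, apply $\partial$ to \eqref{Veq} and multiply by $\partial V$. The first derivatives of $A_0$ are $O(\eps+e^{\vartheta\xi})$, and $\partial_x^2A_0=O(|W_{\xi\xi}|+\eps+e^{\vartheta\xi})$. Also, $N(U^\flat)$ is $\alpha$ times a smooth matrix that vanishes at $U_-$. By \eqref{DV}, every commutator and source term is therefore of type $\cR$.
\end{proof}

\subsection{Space-time estimates}
\begin{lemma}\label{lem:far}
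There is a fixed $L_1$ such that $\cE\le C(E_0+\mathcal N)$, where
\[
\mathcal N=\sup_{t\le T}\|W\|^2_{H^2(-L_1,0)}+\int_0^T\big(\|W\|^2_{H^2(-L_1,0)}+|\cW(t,0)|^2\big)dt .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B=E_0+\eps\cE+\cK$.

\emph{Dissipation.} Integrating \eqref{id0} and \eqref{id1} gives
\[
\sup_t\|V\|_{H^2}^2+\int_0^T\|\alpha\|_{H^2}^2dt\le C\mathcal B .
\]
Eliminating $D\pi$ from \eqref{frozen}, we find
\[
(Q-c_*^2bb^T)D\alpha+c_*^2b\,\psi_x=O(|\alpha|+|\mathfrak e|).
\]
Hence $b\cdot D\alpha+k_0\psi_x=O(|\alpha|+|\mathfrak e|)$ for a constant $k_0>0$, and $D\pi=O(|\psi_x|+|\alpha|+|\mathfrak e|)$. For a small fixed $\delta>0$, integration by parts gives
\[
\frac d{dt}\int\big((b\cdot\alpha)\psi_x+\delta\psi\pi_x\big)dx+c_0\|(\pi_x,\psi_x)\|_{L^2}^2\le C\big(\|\alpha\|_{H^1}^2+\|\mathfrak e\|_{L^2}^2\big).
\]
The same inequality holds for the differentiated system. Therefore $\iint\sd^2\le C\mathcal B$.

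\emph{Entropy.} Here we follow the idea of \cite{GLWX}. Along a particle path, $D\xi\le-\sigma/2$. Hence $\int_0^Te^{\vartheta\xi}\mathbf 1_{\xi<0}\,dt\le C$ for every $x$. By the Cauchy-Schwarz inequality,
\[
\Big(\int_0^T|\partial_x^jR_0|\,dt\Big)^2\le C\int_0^T\varrho^2dt,\qquad j\le2 .
\]
Also $\|N_0\|_{H^2}\le C\|\alpha\|_{H^2}^2$. We integrate the second equation of \eqref{Veq} and its derivatives at fixed $x$. Minkowski's inequality then gives
\[
\|\zeta^*\|^2_{L^2}\le C(E_0+\cE^2+\cK)\le C\mathcal B .
\]

\emph{Sound waves.} Let $x=\gamma(t)$ be a curve on which either $x$ or $\xi$ is constant. By \eqref{lax}, $|\dot\gamma|\le c_*-c_0$. Thus \eqref{taylor} gives
\[
\tfrac12\psi^2+\Gamma+\dot\gamma\phi\psi\ge c_0|V|^2-C|\alpha|^2 .
\]
Integrate \eqref{idM} over $\{x>\gamma(t)\}$, and bound the trace of $\alpha$ by $\|\alpha\|_{H^1}$. This gives
\[
\int_0^T|V(t,\gamma(t))|^2dt\le C\mathcal B .
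\]
We have proved that $\cE_f\le C\mathcal B$.

\emph{Conclusion.} For $\xi\le-L_0$ we have $|\cW|\le C(|V|+\sd+\zeta^*)$. On a curve $\xi=\mathrm{const}$, a change of variable gives $\int_0^T\zeta^*(\gamma(t))^2dt\le2\sigma^{-1}\|\zeta^*\|_{L^2}^2$. Hence
\[
\cE\le C\mathcal B+C\sup_t\|W\|^2_{H^2(-L_0,0)} .
\]
By Lemma \ref{lem:up}, $\cK\le C(E_0+\mathcal N+e^{-\vartheta L_1}\cE)$. It remains to take $L_1$ large and $\eps$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:up}]
Extend $U_0-U_+$ from $x>0$ to $H^2(\R)$. Repeat the first three steps above with $\bar U\equiv U_+$, $\chi_0\equiv1$ and $\varrho=0$, using only the curves $x=\mathrm{const}$. No front is involved, and we obtain $\cE_f\le C(E_0+\cE_f^{3/2})$. This gives a global solution with $\cE_f\le CE_0$. Uniform convergence of $V$ follows as in Section 3.3.

Now let $\gamma=\sigma t+X$. Since $\sigma>c(U_+)$, the matrix $\dot\gamma A_0-A_1$ is positive definite. Integrating \eqref{id0} and \eqref{id1} over $\{x>\gamma(t)\}$ therefore bounds the traces of $V,V_x,V_{xx}$ in $L^2_t$. The traces of the entropy are bounded by $\zeta^*(\gamma(t))$.
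\end{proof}

\subsection{The incoming sound wave}
\begin{lemma}\label{lem:in}
For $L\ge L_0$,
\[
\frac1L\int_0^T\!\!\int_{-2L}^{-L}\big|\psi+\pi/c_*\big|^2d\xi\, dt\le C_LE_0+C(\eps+L^{-1})^{1/2}\cE .
\]
\end{lemma}

\begin{proof}
Let $\omega(\xi)$ equal $1$ for $\xi\le-2L$ and $0$ for $\xi\ge-L$, and be affine in between. Put $\mathcal B_L=E_0+(\eps+L^{-1})\cE$.

Multiply \eqref{id1}, with $\partial=D$, by $\omega$. The flux term is at most $CL^{-1}\iint|DV|^2\le CL^{-1}\cE$. By \eqref{rem},
\begin{equation}\label{Dsmall}
\int\omega|DV|^2(T)\,d\xi+\iint\omega|D\alpha|^2\le C\mathcal B_L .
\end{equation}
The first row of \eqref{Veq} gives $|\psi_x|\le C(|DV|+|\alpha|^2+|R|)$. Hence also $\int\omega\psi_x^2(T)\,d\xi\le C\mathcal B_L$.

Set $\mathfrak r=|D\alpha|+|\mathfrak e|$, so that $\iint\omega\mathfrak r^2\le C\mathcal B_L$. By \eqref{frozen},
\begin{equation}\label{CE}
\Lambda_-\alpha=bD\pi+O(\mathfrak r),\qquad D\pi=-c_*^2\psi_x+O(\mathfrak r),\qquad D\psi=-\pi_x+O(\mathfrak r).
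\end{equation}
We define the energy of the incoming wave by $\mathcal I=\eta-c_*\phi\psi$. By \eqref{taylor}, $\mathcal I\ge-C\eps|V|^2$. Adding $c_*$ times \eqref{idM} to \eqref{id0} gives
\begin{equation}\label{Ieq}
\partial_t\mathcal I+\partial_\xi\mathcal J=-\alpha\cdot\Lambda_-\alpha+c_*(b\cdot\alpha)\pi_x+\cR ,
\end{equation}
where
\[
\mathcal J=\tfrac12(c_*-\sigma)(\psi+\pi/c_*)^2+O(|V||\alpha|+\eps|V|^2).
\]
By \eqref{CE}, the quadratic terms on the right of \eqref{Ieq} equal
\[
-\frac{\mu_*}2(D\pi-c_*\pi_x)^2+\frac{\mu_*c_*^2}2\big(D\pi\,\psi_x-\pi_xD\psi\big)+O\big(\mathfrak r(\sd+|DV|+\mathfrak r)\big).
\]
The first term is nonpositive. The second is a null form:
\[
D\pi\,\psi_x-\pi_xD\psi=\partial_t(\pi\psi_\xi)-\partial_\xi(\pi\psi_t).
\]
Since $\iint_{-2L<\xi<-L}|V|^2\le CL\cE$, its integral against $\omega$ is at most
\[
CE_0+\Big|\int\omega\pi\psi_\xi(T)\,d\xi\Big|+\frac1L\iint_{-2L<\xi<-L}|\pi\psi_t|
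\le C\big(E_0+\sqrt{\mathcal B_L\cE}+L^{-1/2}\cE\big).
\]
The errors in $\mathcal J$ contribute at most $C(L^{-1/2}+\eps)\cE$. The terms containing $\mathfrak r$ or $\cR$ contribute at most $C(\sqrt{\mathcal B_L\cE}+\mathcal B_L)$. Integrating \eqref{Ieq} against $\omega$ and applying Young's inequality proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{prop}}

\subsection{Estimates in the relaxation zone}
Let $P_1,P_0,P_3$ be the spectral projections of $df(U)$ for the eigenvalues $-c,0,c$. Let $\mu_1,\mu_0<0<\mu_3$ be these eigenvalues minus $\sigma+\dot X$. By \eqref{Weq}, for $F=W$ and for $F=\cW$,
\begin{equation}\label{char}
\big|\partial_t|P_jF|^2+\partial_\xi(\mu_j|P_jF|^2)\big|\le C\big(|F|^2+e^{\vartheta\xi}|\dot X|^2\big).
\end{equation}

\begin{lemma}\label{lem:near}
There is a fixed $L_2$ such that $\cE(T)\le CE_0+C\int_0^T\|W\|^2_{L^2(-L_2,0)}dt$.
\end{lemma}

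\begin{proof}
\emph{The incoming family.} Write $\mathcal O=O(\eps|W_{\xi\xi}|+|W|+|W_\xi|+|\dot X|)$. Differentiating \eqref{Weq} twice gives
\[
(\partial_t+\mu_3\partial_\xi)\big(\ell(U)W_{\xi\xi}\big)=\mathsf b(\xi)W_{\xi\xi}+\mathcal O ,
\]
where the row vector $\mathsf b$ converges exponentially to $\ell(U_-)\bG_-$. For any bounded smooth row vector $\mathsf k(\xi)$ with bounded derivative,
\[
(\partial_t+\mu_3\partial_\xi)(\mathsf kW_\xi)=\mathsf k\big(c(\bar U)-df(\bar U)\big)W_{\xi\xi}+\mathcal O .
\]
Decompose $\mathsf b=\beta\ell(\bar U)+\mathsf b(P_1+P_0)(\bar U)$. Then $\beta(\xi)\to-g_*$ exponentially. We choose $\mathsf k$ to cancel the second summand, which is possible because $c$ differs from the other two speeds. The quantity $G=\ell(U)W_{\xi\xi}+\mathsf kW_\xi$ then satisfies
\[
(\partial_t+\mu_3\partial_\xi)G=\beta G+\mathcal O .
\]
Let $\bar\mu_3=c(\bar U)-\sigma$, and let $\Omega>0$ solve $(\bar\mu_3\Omega)'=-(2\beta+g_*)\Omega$. It is comparable to $e^{\delta_1\xi}$, where $\delta_1=g_*/\bar\mu_3(-\infty)>0$. For small $\eps$,
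\[
\partial_t(\Omega G^2)+\partial_\xi(\mu_3\Omega G^2)+\tfrac12g_*\Omega G^2\le C\Omega\,\mathcal O^2 .
\]
For a function $F$, put
\[
[F]=\sup_t\int\Omega|F|^2d\xi+\iint\Omega|F|^2+\int_0^T|F(t,0)|^2dt .
\]
Let $\mathcal L=[W]+[W_\xi]$. Integrating the last inequality and using \eqref{bc}, we get
\begin{equation}\label{top}
[P_3\cW]+\int_0^T\big(|\cW(t,0)|^2+|\dot X|^2\big)dt\le C(E_0+\eps^2\cE+\mathcal L).
\end{equation}

\emph{The outgoing families.} Multiply \eqref{char}, for $F=\cW$ and $j=0,1$, by $e^{K\xi}$ with $K\ge\delta_1$ large. Since $\mu_j<0$, the weight produces a damping term of size $K$. This absorbs the outgoing part of the right side. The incoming part and the boundary terms are bounded by \eqref{top}. Thus
\[
\mathcal N\le C(E_0+\eps^2\cE+\mathcal L).
\]

\emph{Lower-order terms.} By \eqref{Weq},
\[
\frac d{dt}\int\Omega(|W|^2+|W_\xi|^2)\,d\xi\le C\int\Omega(|W|+|W_\xi|)(|\cW|+|\dot X|)\,d\xi .
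\]
We have $\iint\Omega|\cW|^2\le C\cE$. Interpolation on unit intervals therefore gives, for every $\delta>0$,
\[
\mathcal L\le CE_0+\delta\cE+C_\delta\iint\Omega|W|^2 .
\]
The part of the last integral with $\xi<-L_2$ is at most $Ce^{-\delta_1L_2}\cE$. We apply Lemma \ref{lem:far}, and choose first $\delta$ small, then $L_2$ large, and then $\eps$ small.
\end{proof}

\begin{lemma}\label{lem:red}
$\cE(T)\le C\big(E_0+\|\dot X\|^2_{L^2(0,T)}\big)$.
\end{lemma}

\begin{proof}
Denote the bracket on the right by $\mathcal S$. By \eqref{bc}, $\int_0^T|W(t,0)|^2dt\le C\mathcal S$. We propagate this bound in $\xi$. Put
\[
\mathsf q=|P_3W|^2-|P_1W|^2-|P_0W|^2,\qquad \varphi=\sum_j|\mu_j||P_jW|^2 .
\]
Then $\varphi$ is comparable to $|W|^2$, and $|\mathsf q|\le K\varphi$ for a fixed $K$. By \eqref{char}, $|\mathsf q_t+\varphi_\xi|\le C(\varphi+|\dot X|^2)$. As long as $T+K\xi>0$, the function $I(\xi)=\int_0^{T+K\xi}\varphi\,dt$ therefore satisfies
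\[
-I'(\xi)\le C\big(I(\xi)+|W(0,\xi)|^2+\mathcal S\big),\qquad I(0)\le C\mathcal S .
\]
Let $T'=\max(T-KL_2,0)$. Gronwall's inequality gives $\int_0^{T'}\|W\|^2_{L^2(-L_2,0)}dt\le C\mathcal S$. By Lemma \ref{lem:near}, $\cE(T')\le C\mathcal S$.

The interval $[T',T]$ has bounded length. Summing \eqref{char} over $j$ with $F=W$, and applying Gronwall's inequality in time, gives $\|W(t)\|_{L^2}^2\le C\mathcal S$ on this interval. We conclude by applying Lemma \ref{lem:near} on $[0,T]$.
\end{proof}

\subsection{The speed of the front}
The first part of \eqref{D} is used only in the next lemma.

\begin{lemma}\label{lem:speed}
For $L\ge L_0$,
\[
\|\dot X\|^2_{L^2(0,T)}\le C_LE_0+C\big(\eps^2L^2+(\eps+L^{-1})^{1/2}\big)\cE .
\]
\end{lemma}

\begin{proof}
Let $\chi=1-\omega$, with $\omega$ as in Lemma \ref{lem:in}. By \eqref{lin},
\[
(\chi W)_t+(\bA\chi W)_\xi-\bG\chi W=\dot X\bar U'+F_1+F_2,
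\]
where $F_1=\chi'\bA W$ and $F_2=\chi\mathcal Q-\omega\dot X\bar U'$. Let $\hat F(\lambda)=\int_0^Te^{-\lambda t}F\,dt$ and $\mathsf m_t(\lambda)=\int\cZ\chi W(t)\,d\xi$. Multiply the equation by $e^{-\lambda t}\cZ$ and integrate. By \eqref{adj} and the definition of $\Delta$,
\begin{equation}\label{erp}
\widehat{\dot X}+e^{-\lambda T}\mathsf m_T=\mathsf m_0-\cZ(0,\lambda)\hat{\mathsf h}+\int\cZ(\hat F_1+\hat F_2)\,d\xi .
\end{equation}
The function $\cZ$ is bounded. Using \eqref{adj} and one integration by parts, we find
\[
|\mathsf m_t(\lambda)|\le C_L(1+|\lambda|)^{-1}\|W(t)\|_{H^1}.
\]
Thus $\mathsf m_T$ belongs to the Hardy space of the right half-plane. By the Paley-Wiener theorem, $e^{-\lambda T}\mathsf m_T$ is the transform of an $L^2$ function supported in $[T,\infty)$. The two terms on the left of \eqref{erp} are therefore orthogonal on the imaginary axis.

Plancherel's theorem and \eqref{Zdec} now give
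\[
\|\dot X\|_{L^2}\le C_LE_0^{1/2}+C\big(\|\mathsf h\|_{L^2}+\|F_2\|_{L^1_\xi L^2_t}+\|F_1\|_{L^2_\xi L^2_t}+\|\ell_eF_1\|_{L^1_\xi L^2_t}\big).
\]
By the definition of $\cE$,
\[
\|\mathsf h\|^2_{L^2}\le C(E_0+\eps^2\cE),\quad
\|F_2\|^2_{L^1_\xi L^2_t}\le C(\eps^2L^2+e^{-\vartheta L})\cE,\quad
\|F_1\|^2_{L^2_\xi L^2_t}\le CL^{-1}\cE .
\]
For $-2L\le\xi\le-L$, identity \eqref{le} implies
\[
|\ell_e\bA W|\le C\big(|\psi+\pi/c_*|+|\alpha|+(\eps+e^{-\vartheta L})|W|\big).
\]
Since $\|\ell_eF_1\|^2_{L^1_\xi L^2_t}\le L^{-1}\iint_{-2L<\xi<-L}|\ell_e\bA W|^2$, Lemma \ref{lem:in} completes the proof.
\end{proof}

\subsection{Conclusion}
Lemmas \ref{lem:red} and \ref{lem:speed} give
\[
\cE\le C_LE_0+C\big(\eps^2L^2+(\eps+L^{-1})^{1/2}\big)\cE ,
\]
with $C$ independent of $L$. Choosing $L$ large and then $\eps$ small proves Proposition \ref{prop}.

\section{Spectral stability for the diatomic gas}\label{sec:dia}
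We now prove Theorem \ref{thm:dia}.

\subsection{The profile}
Rescaling $t$, $x$ and the unknowns, we may assume that $\tau=\sigma=1$ and $p_++v_+=1$. Then $v_+=7M^2/(5+7M^2)$. We drop the bars on the profile. The conservation laws give
\[
p=1-v,\qquad u=u_++v_+-v,\qquad \frac{dz}{dv}=6v-\frac72,\qquad r=4(v-v_-)(v_+-v),
\]
where $v_-=\frac98-v_+$. Since $z$ is continuous across the shock, the volume just behind it is $v_N=\frac76-v_+=v_-+\frac1{24}$. For $M\ge2$,
\[
\tfrac18<v_-<v_N\le\tfrac7{22},\qquad \delta_S:=v_+-v_N=\tfrac76-2v_N\ge\tfrac{35}{66}.
\]
The equation $-z'=r$ becomes
\[
w:=v'=\frac23(v-v_-)\frac{v_+-v}{7/12-v},\qquad v(0)=v_N .
\]
Its solution converges exponentially to $v_-$. On the profile, $c^2=7p/(5v)\ge3$. Also $c_e^2(U_-)=9p_-/(7v_-)>1$, so \eqref{lax} holds. Majda's condition holds because
\[
du(J)=\delta_S>0,\qquad dp(J)=\delta_S\big(p_N+\tfrac25p_+\big)/v_N>0 .
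\]
We shall use the quantities
\[
y=24(v-v_-)\in(0,1],\qquad \varpi=\frac{w}{4pv}=-\frac{c'}{2c},\qquad \sg=\tfrac89v(c^2-1).
\]
They satisfy
\begin{equation}\label{num}
\frac y{20}\le w\le\frac y{18},\qquad \varpi\le0.127,\qquad 0<\sg\le0.98,\qquad 0\le c_--c\le0.6y,\qquad c_-<3.14 .
\end{equation}
The bound on $c_--c$ follows from $|dc/dv|=c/(2pv)<14.4$.

\subsection{The adjoint system}
For $Z=(Z_1,Z_2,Z_3,Z_4)$, put
\[
\sB=Z_2+uZ_3,\qquad \sC=Z_1-pZ_3,\qquad h=pZ_3,\qquad n=pZ_4 .
\]
With $\mathcal T=\lambda+\partial_\xi$ and $\mathsf Y=\sB'+wZ_3$, equation \eqref{adj} reads
\begin{gather*}
\mathcal T\sB=-\sC',\qquad \mathcal T\sC=-c^2\mathsf Y-\tfrac25n+wZ_3,\\
\mathcal TZ_3=\tfrac{2}{5v}\mathsf Y+\tfrac25Z_4,\qquad \mathcal T(Z_3+Z_4)=-Z_4 .
\end{gather*}
The stability function is
\begin{equation}\label{Del}
\Delta=\delta_S\Big(\sB-\sC-\frac{\delta_S}{p}h\Big)(0)+\int_{-\infty}^0w\Big(\sB-\sC+\frac{7/2-6v}{p}\,n\Big)d\xi .
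\end{equation}
We introduce the characteristic variables
\[
q_1=\sC-c\sB,\qquad q_2=\sC+c\sB,\qquad q_3=\tfrac72n-\sC,\qquad q_4=\sC+\tfrac92h+n .
\]
Then $7n=q_1+q_2+2q_3$ and $h=\frac29\big(q_4-n-\frac12(q_1+q_2)\big)$. The system becomes
\begin{equation}\label{q}
\begin{aligned}
q_1'&=\frac{\lambda q_1+\frac25n}{c-1}+\varpi\big(q_2-q_1+4v(c+1)h\big),\\
q_2'&=-\frac{\lambda q_2+\frac25n}{c+1}+\varpi\big(q_1-q_2-4v(c-1)h\big),\\
q_3'&=-\lambda q_3-\tfrac92n-4v\varpi\big(h+\tfrac72n\big),\\
q_4'&=-\lambda q_4-4v\varpi\big(\tfrac72h+n\big).
\end{aligned}
\end{equation}
The entropy component $q_4$ is forced only inside the relaxation zone. As in Section 4, we control it by transversality, here through a decreasing weight.

\subsection{A monotone Hermitian form}
Define
\[
m_1=c_--1+y,\qquad m=\frac{m_1}{c-1},\qquad m_4=8-4y,
\]
and
\[
\mathcal H=m_1|q_1|^2-(c+1)|q_2|^2-\tfrac8{45}|q_3|^2-m_4|q_4|^2 .
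\]

\begin{lemma}\label{lem:H}
For $\re\lambda\ge0$, every solution of \eqref{q} satisfies
\[
\mathcal H'\ge\tfrac32\big(\varpi|q_1|^2+\varpi|q_2|^2+|n|^2\big).
\]
\end{lemma}

\begin{proof}
The terms in $\mathcal H'$ that contain $\lambda$ are nonnegative, and we discard them. The relaxation terms in $\frac12\mathcal H'$ add up to
\[
\tfrac25\re\,\bar n(mq_1+q_2+2q_3)=\tfrac{14}5|n|^2+\tfrac25(m-1)\re\,\bar nq_1 .
\]
We have $h+\frac72n=\frac{59}{63}q_3+\frac29q_4+\frac5{14}(q_1+q_2)$. Completing the square in $q_3$, the remaining term from the third equation satisfies
\[
\tfrac{32}{45}v\varpi\re\,\bar q_3\big(h+\tfrac72n\big)\ge-0.02\,\varpi\big(|q_1|^2+|q_2|^2+|q_4|^2\big).
\]
Put $\tilde n=n/\sqrt\varpi$. Collecting terms, $\mathcal H'/(2\varpi)$ is at least the quadratic form in the following table. The last two columns give lower bounds for the diagonal coefficients, and upper bounds for the absolute values of the others.
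\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{term}&\text{coefficient}&v\le2/9&v\ge2/9\\\hline
|q_1|^2&48pv-m_1-\frac12\sg m-0.02&2.25&4.7\\
|q_2|^2&2c+1-\frac12\sg-0.02&4.9&3.9\\
|q_4|^2&192pv+\frac{28}9vm_4-0.02&22&35\\
|\tilde n|^2&14/5&2.8&2.8\\\hline
\re\,\bar q_1q_2&(m-1)(c-1-\frac12\sg)-2-\sg&3&3\\
\re\,\bar q_1q_4&\sg m-\frac{14}9vm_4&2.8&4\\
\re\,\bar q_1\tilde n&\frac25(m-1)\varpi^{-1/2}-\sg m\varpi^{1/2}&2&3.7\\
\re\,\bar q_2q_4&\sg-\frac{14}9vm_4&2.8&4\\
\re\,\bar q_2\tilde n&-\sg\varpi^{1/2}&0.35&0.35\\
\re\,\bar q_4\tilde n&\frac89vm_4\varpi^{1/2}&0.81&0.81
\end{array}
\]
The bounds follow from \eqref{num} and these facts.
\begin{itemize}
\item The function $v(c+1)$ increases with $v$ and is below $0.87$. Hence $\sg m=\frac89v(c+1)m_1\le0.78\,m_1\le2.45$.
\item Since $v\ge\frac18+\frac y{24}$, we have $48pv\ge5.25+1.41y$, while $m_1\le2.14+y$.
\item We have $0\le(m-1)(c-1)\le1.6y$. Hence $\frac25(m-1)\varpi^{-1/2}\le0.64\sqrt{80pv}/(c-1)$.
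\item If $v\le\frac29$, then $c\ge\sqrt{4.9}$ and $pv\le\frac{14}{81}$. If $v\ge\frac29$, then $\frac{14}{81}\le pv\le\frac{105}{484}$ and $m_1\le c_-\le2.53$.
\end{itemize}
A difference of two nonnegative terms is bounded in absolute value by the larger of them.

Subtract $\frac34(|q_1|^2+|q_2|^2+|\tilde n|^2)$ from the form. Apply Young's inequality to the last three rows, spending $0.3|q_2|^2$, $0.3|q_2|^2$ and $1.7|q_4|^2$, respectively. The remaining diagonal coefficients are at least $(1.5,\,3.55,\,13.7,\,1.85)$ in the first case, and $(3.95,\,2.55,\,19.9,\,1.85)$ in the second. The only cross terms left involve $q_1$. The form is nonnegative because
\[
\frac{3^2}{4\cdot3.55}+\frac{2.8^2}{4\cdot13.7}+\frac{2^2}{4\cdot1.85}<1.5,\qquad
\frac{3^2}{4\cdot2.55}+\frac{4^2}{4\cdot19.9}+\frac{3.7^2}{4\cdot1.85}<3.95 .\qedhere
\]
\end{proof}

\subsection{Conclusion}
Let $\re\lambda>0$, and let $Z$ be the decaying solution. Then $\mathcal H(-\infty)=0$. Since $m_1(0)=c_-$ and $m_4(0)=4$, Lemma \ref{lem:H} gives
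\begin{equation}\label{cone}
\Big((c+1)|q_2|^2+\tfrac8{45}|q_3|^2+4|q_4|^2\Big)(0)+\tfrac32\int\big(\varpi|q_1|^2+\varpi|q_2|^2+|n|^2\big)d\xi\le c_-|q_1(0)|^2 .
\end{equation}
Put $\kappa=\delta_S/p_N\in[\frac79,1]$, which decreases as $v_N$ increases. With $c_N=c(\bar U(0))$, let
\[
k_1=\tfrac12\big(1+c_N^{-1}-\tfrac27\kappa\big),\qquad k_2=\tfrac12\big(1-c_N^{-1}-\tfrac27\kappa\big)>0 .
\]
Then \eqref{Del} reads
\begin{multline*}
-\frac{\Delta}{\delta_S}=\Big(k_1q_1+k_2q_2-\tfrac4{63}\kappa q_3+\tfrac29\kappa q_4\Big)(0)\\
+\frac1{\delta_S}\int w\Big(\frac{1+c^{-1}}2q_1+\frac{1-c^{-1}}2q_2-\frac{7/2-6v}{p}\,n\Big)d\xi .
\end{multline*}
We have $0<(7/2-6v)/p\le22/7$ and $\int w^2d\xi\le1/864$. By \eqref{cone} and the Cauchy-Schwarz inequality,
\[
|\Delta|\ge\delta_S\big(k_1-\sqrt{c_-S}\,\big)|q_1(0)| ,
\]
where
\[
S=\frac{k_2^2}{c_N+1}+\frac{45}8\Big(\frac4{63}\Big)^2+\frac1{81}
+\frac{2}{3\delta_S^2}\left[\frac1{12}\Big(p_Nv_N+\frac57v_N^2\Big)+\frac{(22/7)^2}{864}\right].
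\]
It remains to check that $S<k_1^2/c_-$. We distinguish two cases.

If $\frac16<v_N\le\frac29$, then $\sqrt{4.9}\le c_N\le\sqrt7$, $\kappa\ge\frac{13}{14}$ and $\delta_S\ge\frac{13}{18}$. Hence $k_1\ge0.546$ and $k_2\le0.179$, and
\[
S\le0.083<0.094\le k_1^2/c_- .
\]
If $\frac29\le v_N\le\frac7{22}$, then $\sqrt3\le c_N\le\sqrt{4.9}$, $\kappa\le\frac{13}{14}$, $\delta_S\ge\frac{35}{66}$ and $c_-\le2.53$. Hence $k_1\ge0.593$ and $k_2\le0.164$, and
\[
S\le0.130<0.138\le k_1^2/c_- .
\]

By \eqref{cone}, $|Z(0)|\le C|q_1(0)|$. We have thus proved that $|\Delta(\lambda)|\ge c_0|Z(0,\lambda)|$ for all $\re\lambda>0$, with $c_0$ independent of $\lambda$. By Lemma \ref{lem:Z}(a), this inequality extends to $\re\lambda=0$, where $Z(0,\lambda)\ne0$. Hence \eqref{D} holds, and Theorem \ref{thm:dia} follows from Theorem \ref{thm:main}. \qed

\end{document}
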